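\documentclass{article}
\usepackage{amsmath,amsthm,amsfonts}
\usepackage{fullpage}
\usepackage{enumitem}
\usepackage{natbib}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem*{theorem*}{Theorem}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\title{Envy-Freeness and Pareto-Optimality in Matching Markets:\\
A Short and Direct Proof of PPAD-Hardness}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
    \cite{TV24} proved that it is PPAD-hard to find an envy-free (EF) and Pareto-optimal (PO)
    lottery in a one-sided matching market with cardinal utilities. Their proof is a geometric
    reduction from approximate Hylland--Zeckhauser (HZ) equilibria, whose hardness requires a long
    gadget analysis of its own.

    We replace both parts by one short reduction from threshold games. A telescoping sum shows that
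    all agents in our market spend almost the same amount, and two kinds of agents, each interested
    in only two goods, do all of the computation. The proof uses linear programming duality and no
    prior result about markets.
\end{abstract}

\section{Introduction}

Seats in schools, places in courses and rooms in dormitories are usually handed out without
payments. The standard model for such problems is a \emph{one-sided matching market}, in which every
agent is to receive a single good. Since several agents may want the same good, fairness calls for a
lottery. When the agents report cardinal utilities, the classical way to choose this lottery is the
pseudomarket of \cite{HZ79}, in which everybody buys probability shares with the same amount of
artificial money. The outcome is envy-free (EF) and Pareto-optimal (PO).

Unfortunately, approximating an HZ equilibrium is PPAD-hard (\cite{CCPY22}). One might hope to reach
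EF+PO by other means, since an EF+PO lottery need not come from equal budgets. \cite{TV24} showed
that this weaker goal is PPAD-hard too.

The known proof passes through two substantial reductions. The first, due to \cite{CCPY22},
simulates a threshold game by an HZ market. It needs first-order expansions of the agents' demands
and families of agents whose side effects cancel. The second, due to \cite{TV24}, enlarges an
arbitrary HZ market until its EF+PO allocations have almost equal budgets. Its key step counts the
shapes that a planar convex hull can take while one of its points moves. We show that neither
analysis is necessary.

\subsection{Our Contributions}

We give a new proof of the hardness theorem of Tr\"obst and Vazirani.

\begin{theorem*}[Section~\ref{sec:hardness}]
    Computing an EF+PO allocation of a one-sided matching market with cardinal utilities is
    PPAD-hard.
\end{theorem*}

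We begin at threshold games, where the earlier chain of reductions also begins, and go directly to
EF+PO. Two observations keep the proof short.

First, envy-freeness bounds the difference between the budgets of agents $i$ and $i'$ by a multiple
of $(u_{i'} - u_i) \cdot (x_{i'} - x_i)$, where $u$ denotes utilities and $x$ bundles. If agents are
evenly spaced on a \emph{straight line} in utility space, these bounds telescope. This takes the
place of the convex hull argument.

Second, an agent who likes one cheap good and one extremely expensive good buys almost exactly one
unit of the former and spends what is left on the latter. She thus passes information from one price
to another and has almost no effect in the reverse direction. This takes the place of the HZ gadgets
and their cancellations.

The same proof covers inverse-polynomial envy, as we explain at the end of
Section~\ref{sec:hardness}.

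\subsection{Related Work}

The closest work is \cite{TV24}. From it we take the plan of supporting a PO allocation by prices
and then equalizing the budgets with a small population of interpolating agents, as well as the use
of non-satiation to bound the welfare weights. Their interpolation changes one coordinate at a time.
Our telescoping sum is a discrete form of the envelope argument behind revenue equivalence
(\cite{M81}). For a continuum of agents, equal-income theorems of this kind were proved by
\cite{Z92} and \cite{AS16}. Membership of EF+PO in PPAD is due to \cite{CHR23}.

Threshold games were introduced by \cite{PP21} and first applied to HZ by \cite{CCPY22}. The HZ
hardness result has since been strengthened by \cite{BLXZ26} and \cite{PSTV26}, and \cite{LTY26}
showed that the exact problem is FIXP-complete. None of these results is used here.

Passing on a price through a buyer's leftover money is a familiar device in reductions for Fisher
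markets; see \cite{CT09} and \cite{DFHM24b}. In matching markets, our \emph{readers} have the same
form as the wire buyers of \cite{PSTV26} and resemble some of the edge agents of \cite{CCPY22}. Our
\emph{writers} fix a price ratio, as do the link buyers of \cite{PSTV26}. That paper allows only
three utility values, so it uses five groups of goods per vertex and calibrates their supplies to
cancel the backward effect of a wire. We use two goods per variable and make this effect negligible
by a large gap in prices.

\section{One-Sided Matching Markets}

A market has a set $A$ of agents, a set $G$ of goods with $|G| = |A|$, and rational utilities
$u_{ij} \geq 0$. A \emph{bundle} is a probability vector $\xi$ on $G$, and its utility to agent $i$
is $u_i \cdot \xi$. An \emph{allocation} $x$ gives each agent $i$ a bundle $x_i$ such that
$\sum_i x_{ij} = 1$ for all goods $j$. Allocations returned by an algorithm are rational and written
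in binary. We say that $i$ \emph{holds} $j$ if $x_{ij} > 0$, and that $j$ is \emph{worthless} to $i$
if $u_{ij} = 0$.

\begin{definition}
    An allocation $x$ is \emph{envy-free} if $u_i \cdot x_i \geq u_i \cdot x_{i'}$ for all agents
    $i, i'$. It is \emph{Pareto-optimal} if every allocation that gives some agent more utility than
    $x$ gives some other agent less.
\end{definition}

We will allow each good to have a positive integer \emph{supply}, with the supplies summing to $|A|$
and each good allocated in full. This is only shorthand for that many identical unit goods. Indeed,
take an EF+PO allocation of the unit goods and add up the copies. No bundle changes its value to
anybody, so the result is EF. It is also PO, because a Pareto improvement could be spread evenly over
the copies.

\subsection{The Source Problem}

The only hardness result that we import concerns threshold games. It was proved by \cite{PP21} with
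an unspecified tolerance, and by \citet[Section~4.3]{DFHM24a} for every tolerance below $1/6$. We use
tolerance $0.1$.

\begin{theorem}[\cite{PP21,DFHM24a}]\label{thm:threshold}
    The following problem is PPAD-hard. Given a directed graph $(V, E)$, find $z \in [0,1]^V$ such
    that for every vertex $v$, with $\sigma_v = \sum_{(w,v) \in E} z_w$,
    \[
        \sigma_v > 0.6 \implies z_v \leq 0.1
        \qquad\text{and}\qquad
        \sigma_v < 0.4 \implies z_v \geq 0.9.
    \]
\end{theorem}

We restate this as a system of equations, of the kind that describes public goods games on networks
(\cite{BK07}). Write $t^+ = \max\{t, 0\}$.

\begin{lemma}\label{lem:source}
    Given $M \in \{0, \ldots, 6\}^{n \times n}$, it is PPAD-hard to find $y \in [0,1]^n$ with
    \begin{equation}\label{eq:source}
        \Big| y_v - \Big(1 - \sum_w M_{vw} y_w\Big)^+ \Big| \leq 0.01
        \qquad \text{for all } v.
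    \end{equation}
\end{lemma}

\begin{proof}
    For each vertex $v$ of a threshold game, take three variables $t_v, s_v, z_v$ and require, up to
    an error of $0.01$, that
    \[
        t_v = \Big(1 - 2 \sum_{(w,v) \in E} z_w\Big)^+, \qquad
        s_v = (1 - 6 t_v)^+, \qquad
        z_v = (1 - s_v)^+.
    \]
    If $\sigma_v > 0.6$, then $t_v \leq 0.01$, $s_v \geq 0.93$ and $z_v \leq 0.08$. If
    $\sigma_v < 0.4$, then $t_v \geq 0.19$, $s_v \leq 0.01$ and $z_v \geq 0.98$. So $z$ solves the
    problem in Theorem~\ref{thm:threshold}.
\end{proof}

\subsection{PPAD-Hardness of Finding EF+PO Allocations}\label{sec:hardness}

\begin{theorem}\label{thm:main}
    Computing an EF+PO allocation of a one-sided matching market with cardinal utilities is
    PPAD-hard.
\end{theorem}

\subsubsection*{Overview of the Reduction}

Each variable $v$ gets a common good $c_v$ and a rare good $r_v$. The value $y_v$ will be the money
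that remains from a budget of 1 after paying for a unit of $c_v$. There are five steps.

\begin{enumerate}[label=\textbf{Step \arabic*:},leftmargin=5em]
    \item We build a market from the matrix $M$.
    \item Given an EF+PO allocation, we use Pareto-optimality to compute prices.
    \item We use envy-freeness to show that every agent spends about 1.
    \item We show that a \emph{reader}, who likes $c_w$ and $r_v$, spends about $y_w$ on $r_v$, and
        that the \emph{writers}, who like $c_v$ and $r_v$, tie the price of $c_v$ to that of $r_v$.
    \item We add up the money spent on $r_v$ and obtain \eqref{eq:source}.
\end{enumerate}

\subsubsection*{Step 1: Construction of the Market}

Let $\mu = \sum_{v,w} M_{vw}$ and set
\[
    L = 100(n + \mu + 4), \qquad m = L^5, \qquad k = L^6.
\]
The agents are as follows, with all unlisted utilities equal to 0.
\begin{enumerate}
    \item For each pair $(w, v)$ there are $M_{vw} L^2 k$ \emph{readers} of type $(w,v)$. They have
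        utility $1/2$ for $c_w$ and utility 1 for $r_v$.
    \item For each $v$ there are $2Lk$ \emph{writers} of $v$. They have utility $1/L^2$ for $c_v$
        and utility 1 for $r_v$.
    \item There is one \emph{hub} agent, whose utility vector $h$ is 1 on every rare good. For each
        distinct utility vector $u$ of a reader or writer, there are $m - 1$ \emph{interpolating
        agents} with utility vectors $h + \frac{s}{m}(u - h)$ for $s = 1, \ldots, m-1$.
\end{enumerate}
Call the agents in the third item \emph{auxiliary}. Readers and writers have at most
$n + \mu \leq L$ distinct utility vectors, so there are at most $Lm \leq k$ auxiliary agents. The
total number of agents is therefore
\[
    N \leq (\mu L^2 + 2nL + 1)\,k \leq L^3 k / 10.
\]

Let $D_v$ be the number of readers who like $c_v$. The rare good $r_v$ has supply $k$, and the common
good $c_v$ has supply $D_v + Lk$. These supplies sum to less than the number of readers and writers.
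A \emph{filler} good, which is worthless to everybody, brings the total up to $N$.

\subsubsection*{Step 2: Prices from Pareto-Optimality}

Fix any EF+PO allocation $x$ of this market. We write $p(j)$ for the price of good $j$ and call
$b_i = p \cdot x_i$ the \emph{budget} of agent $i$. The next lemma is a standard form of the second
welfare theorem.

\begin{lemma}\label{lem:prices}
    In polynomial time, we can compute weights $\alpha_i > 0$ and prices $p \geq 0$, with the filler
    priced at 0, such that the following hold for every agent $i$.
    \begin{enumerate}[label=(\alph*)]
        \item Every bundle $\xi$ satisfies
            $\alpha_i u_i \cdot \xi - p \cdot \xi \leq \alpha_i u_i \cdot x_i - b_i$.
        \item If the bundle $\xi$ uses only goods that $i$ holds, then every bundle $\xi'$ with
            $u_i \cdot \xi' \geq u_i \cdot \xi$ has $p \cdot \xi' \geq p \cdot \xi$.
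        \item Every worthless good that $i$ holds has price 0.
    \end{enumerate}
\end{lemma}

\begin{proof}
    Since $x$ is PO, it maximizes $\sum_i u_i \cdot x'_i$ over all allocations $x'$ that satisfy
    $u_i \cdot x'_i \geq u_i \cdot x_i$ for all $i$. Compute an optimal solution of the dual LP. It
    consists of numbers $q_i$, $p(j)$ and $\lambda_i \geq 0$ with
    \[
        (1 + \lambda_i) u_{ij} - p(j) \leq q_i \qquad \text{for all } i, j.
    \]
    By complementary slackness, equality holds whenever $i$ holds $j$. Put
    $\alpha_i = 1 + \lambda_i$. Averaging over a bundle $\xi$ gives (a), with equality if $\xi$ uses
    only goods that $i$ holds. This implies (b).

    By (b), a good that is held by an agent to whom it is worthless has the minimum price. This
    applies in particular to the filler. Subtracting the minimum from all prices preserves (a) and
    (b), and gives (c).
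\end{proof}

\subsubsection*{Step 3: Nearly Equal Budgets via Telescoping}

To turn statements about envy into statements about money, we need a bound on the weights. It comes
from the fact that nobody gets much of her favorite good.

\begin{lemma}\label{lem:scarce}
    No agent holds more than $1/L$ units of any rare good.
\end{lemma}

\begin{proof}
    One of the $2Lk$ writers of $v$ holds at most $1/(2L)$ units of $r_v$, so her utility is at most
    $1/(2L) + 1/L^2 \leq 1/L$. She has utility 1 for $r_v$ and envies nobody.
\end{proof}

Every agent $i$, auxiliary or not, has utility 1 for some rare good $r$, at most 1 for the other rare
goods, and at most $1/2$ for all remaining goods. Hence $u_i \cdot x_i \leq 1/2 + n/L \leq 3/4$, and
Lemma~\ref{lem:prices}(a) with $\xi$ equal to one unit of $r$ gives $\alpha_i / 4 \leq p(r)$. In
particular $p(r) > 0$, so some budget is positive. From now on, scale $\alpha$ and $p$ by a common
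factor so that \emph{the largest budget is 1}. The $k$ units of a rare good then cost at most $N$ in
total, and so
\begin{equation}\label{eq:bounds}
    p(r_v) \leq L^3/10 \quad \text{for all } v,
    \qquad
    \alpha_i \leq L^3 \quad \text{for all } i.
\end{equation}

\begin{lemma}\label{lem:budgets}
    Every agent $i$ has $1 - 1/L \leq b_i \leq 1$.
\end{lemma}

\begin{proof}
    For any two agents $i$ and $i'$,
    \[
        b_{i'} - b_i
        \;\leq\; \alpha_{i'}\, u_{i'} \cdot (x_{i'} - x_i)
        \;\leq\; L^3\, u_{i'} \cdot (x_{i'} - x_i)
        \;\leq\; L^3\, (u_{i'} - u_i) \cdot (x_{i'} - x_i).
    \]
    The first inequality is Lemma~\ref{lem:prices}(a) for agent $i'$ and $\xi = x_i$. The second
    holds by \eqref{eq:bounds} and because $i'$ does not envy $i$. The third holds because $i$ does
    not envy $i'$. The last expression is symmetric in $i$ and $i'$, so it bounds $|b_{i'} - b_i|$.

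    By construction, every agent is the last member of a sequence $i_0, \ldots, i_t$ in which $i_0$
    is the hub and $u_{i_s} - u_{i_{s-1}} = d/m$ for one fixed vector $d$ with entries in $[-1, 1]$.
    Therefore
    \[
        |b_{i_t} - b_{i_0}|
        \;\leq\; \frac{L^3}{m} \sum_{s=1}^{t} d \cdot (x_{i_s} - x_{i_{s-1}})
        \;=\; \frac{L^3}{m}\, d \cdot (x_{i_t} - x_{i_0})
        \;\leq\; \frac{2}{L^2}.
    \]
    So any two budgets differ by at most $4/L^2 \leq 1/L$, and the largest one is 1.
\end{proof}

\subsubsection*{Step 4: The Behavior of Readers and Writers}

Define
\[
    y_v = (1 - p(c_v))^+ \qquad\text{and}\qquad P_v = p(r_v)/L^2.
\]
Consider a reader or writer who has utility $\theta$ for the common good $c$ and utility 1 for the
rare good $r$. By Lemma~\ref{lem:prices}(c), she spends money only on $c$ and $r$. She is indifferent
between one unit of $c$ and a bundle made of $\theta$ units of $r$ and $1 - \theta$ units of a free
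worthless good. Applying Lemma~\ref{lem:prices}(b) in each direction gives two rules.
\begin{enumerate}[label=(R\arabic*),leftmargin=4em]
    \item If she holds $c$, then $p(c) \leq \theta\, p(r)$.
    \item If she holds both $r$ and a worthless good, then $p(c) \geq \theta\, p(r)$.
\end{enumerate}

\begin{lemma}\label{lem:upper}
    We have $p(c_v) \leq P_v$ for all $v$. Moreover, no reader holds both her rare good and a
    worthless good.
\end{lemma}

\begin{proof}
    The auxiliary agents and the readers who like $c_v$ can absorb at most $D_v + k$ units of $c_v$,
    which is less than its supply. So $c_v$ is held by a writer of $v$ or by an agent to whom it is
    worthless. In the first case (R1) gives $p(c_v) \leq P_v$, and in the second $p(c_v) = 0$.

    By Lemmas~\ref{lem:scarce} and~\ref{lem:budgets}, the budget $b$ of a writer of $v$ satisfies
    $1/2 \leq b \leq p(r_v)/L + p(c_v) \leq 2p(r_v)/L$. Hence $p(r_v) \geq L/4$. Together with
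    \eqref{eq:bounds}, this gives $p(c_w) \leq P_w \leq L/10 < p(r_v)/2$ for all $w$ and $v$. The
    second claim now follows from (R2).
\end{proof}

\begin{lemma}\label{lem:writers}
    We have $|y_v - (1 - P_v)^+| \leq 1/L$ for all $v$.
\end{lemma}

\begin{proof}
    Since $p(c_v) \leq P_v$, it suffices to show that $p(c_v) \geq \min\{P_v, 1 - 1/L\}$. Suppose
    not, and consider any of the $D_v + 2Lk$ readers and writers who like $c_v$. Her budget exceeds
    $p(c_v)$, so she holds her rare good. Then she holds no worthless good, by Lemma~\ref{lem:upper}
    if she is a reader and by (R2) if she is a writer. Thus all of these agents fill their bundles
    with $c_v$ and rare goods. But there are only $D_v + Lk + nk < D_v + 2Lk$ such units.
\end{proof}

\begin{lemma}\label{lem:readers}
    The amount $e$ that a reader of type $(w,v)$ spends on $r_v$ satisfies $|e - y_w| \leq 1/L$.
\end{lemma}

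\begin{proof}
    Let $b$ be her budget and $\rho \leq 1$ her share of $c_w$, so that $e = b - \rho\, p(c_w)$.
    Since $e \geq 0$ and $b \geq 1 - 1/L$, we get $e \geq y_w - 1/L$.

    For the upper bound we may assume that $e > 0$. Then she holds no worthless good by
    Lemma~\ref{lem:upper}, so $\rho \geq 1 - 1/L$ by Lemma~\ref{lem:scarce}. Hence
    \[
        e \;\leq\; 1 - (1 - 1/L)\, p(c_w)
        \;=\; 1/L + (1 - 1/L)(1 - p(c_w))
        \;\leq\; 1/L + y_w. \qedhere
    \]
\end{proof}

\subsubsection*{Step 5: Reading off a Solution}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
    The total amount spent on $r_v$ is $k\, p(r_v) = L^2 k P_v$. For each $w$, the $M_{vw} L^2 k$
    readers of type $(w,v)$ each contribute $y_w$ up to an error of $1/L$, by
    Lemma~\ref{lem:readers}. The writers of $v$ and the auxiliary agents together contribute at most
    $3Lk$, and all other agents contribute nothing. Dividing by $L^2 k$ gives
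    \[
        \Big| P_v - \sum_w M_{vw} y_w \Big| \leq \frac{\mu + 3}{L}.
    \]
    The function $t \mapsto (1 - t)^+$ is 1-Lipschitz, so Lemma~\ref{lem:writers} yields
    \[
        \Big| y_v - \Big(1 - \sum_w M_{vw} y_w\Big)^+ \Big| \leq \frac{\mu + 4}{L} \leq 0.01.
    \]
    Thus $y \in [0,1]^n$ satisfies \eqref{eq:source}. The market has at most $L^9$ agents with
    $L = O(n^2)$, and $y$ is computed from $x$ by solving one LP. Lemma~\ref{lem:source} completes
    the proof.
\end{proof}

As \cite{TV24} noted for their reduction, a little envy does no harm. Suppose that $x$ is PO and that
$u_i \cdot x_i \geq u_i \cdot x_{i'} - \epsilon$ for all $i, i'$, where $\epsilon \leq L^{-10}$.
Envy-freeness was used only twice. Lemma~\ref{lem:scarce} survives because
$1/(2L) + 1/L^2 + \epsilon \leq 1/L$. In Lemma~\ref{lem:budgets}, the bound on $|b_{i'} - b_i|$ grows
by $2L^3\epsilon$. Each sequence has at most $m$ steps, so budgets still differ by at most
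$8/L^2 \leq 1/L$. Finally, the argument works for any $k \geq L^6$, and $N \geq k$. Taking $k$ to be a
large power of $L$ therefore gives hardness for $\epsilon = N^{-c}$, for every constant $c > 0$.

\section{Conclusion}

The PPAD-hardness of EF+PO lotteries follows from LP duality, one telescoping sum, and an account of
the money spent on each rare good. Our construction leaves two natural questions unanswered:
\begin{itemize}
    \item Does hardness persist when envy-freeness and Pareto-optimality are both relaxed by an
        additive constant? This was asked by \cite{BLXZ26}.
    \item Does it persist when all utilities come from a fixed finite set, as it does for HZ
        (\cite{PSTV26})? Our interpolating agents use polynomially many values.
\end{itemize}

\end{document}
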